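\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}

\title{Stable anisotropic minimal hypersurfaces with two ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the one-end theorem of Cao, Shen and Zhu is false for parametric elliptic integrands. For every $n\geq 1000$ we construct an even, real-analytic elliptic integrand on $\R^{n+1}$ and a connected, properly embedded, stable anisotropic minimal hypersurface with two ends and Euclidean volume growth. As $n$ grows, the ellipticity ratio of the integrand can be taken arbitrarily close to $1$. In particular, the pinching hypothesis in the known anisotropic one-end theorems can neither be removed nor be made independent of the dimension.
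\end{abstract}

\section{Introduction}
This paper concerns the restrictions that stability places on the topology of a critical point of an anisotropic surface energy. For the area functional the basic result is due to Cao, Shen and Zhu \cite{CSZ}: a complete, connected, two-sided, stable minimal hypersurface of $\R^{n+1}$, $n\geq3$, has only one end. Their theorem holds in every dimension, including those in which non-flat stable hypersurfaces exist. Its anisotropic versions are an ingredient of the volume estimates and Bernstein theorems in \cite{CL,LX}, but they all require the energy to be close to area. We show that such a hypothesis is necessary, and that it must become more restrictive as the dimension grows.

\subsection{Anisotropic Minimal Hypersurfaces}
An \emph{integrand} is a smooth, positive, $1$-homogeneous function $F$ on $\R^{n+1}\setminus\{0\}$. It assigns the energy $\int_\Sigma F(N)$ to a hypersurface $\Sigma$ with unit normal $N$. We call $F$ \emph{even} if $F(-N)=F(N)$, and \emph{elliptic} if $\Psi=D^2F(N)$ is positive definite on $N^\perp$ for every unit vector $N$. We call it \emph{$\Lambda$-pinched} if
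\[
|v|^2\leq \langle \Psi v,v\rangle\leq\Lambda|v|^2\qquad\text{whenever } |N|=1,\ v\perp N .
\]
The area integrand is $1$-pinched, and every elliptic integrand has a multiple which is $\Lambda$-pinched for some $\Lambda$. Critical points of the energy are called \emph{$F$-minimal}. They are characterized by $\operatorname{div}_\Sigma DF(N)=0$.

\subsection{Stability and the Number of Ends}
If $\Sigma$ is $F$-minimal with shape operator $S$, the second variation in the direction $fN$ is
\[
Q(f)=\int_\Sigma \langle\Psi\nabla f,\nabla f\rangle-\operatorname{tr}(\Psi S^2)f^2
\]
(see \cite[Section 3.2]{CL}). The \emph{index} of $\Sigma$ is the supremum of the dimensions of subspaces of $C_c^\infty(\Sigma)$ on which $Q$ is negative definite, and $\Sigma$ is \emph{stable} if its index is zero.

The proof in \cite{CSZ} has two steps. First, two ends give rise to a non-constant harmonic function with finite Dirichlet integral. Second, by a theorem of Schoen and Yau \cite{SY}, a stable minimal hypersurface has no such function. In fact it has no non-zero $L^2$ harmonic $1$-form \cite{Pa}. Using the components of harmonic forms as test functions, as Ros \cite{Ro} did for surfaces, one can make this quantitative. For minimal hypersurfaces of finite total curvature, this leads to linear bounds on the number of ends in terms of the index and nullity; see \cite{Li} and the recent refinements \cite{CG,JL}.

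\subsection{Examples and Known Results}
For general elliptic integrands, non-flat minimizers exist already in $\R^4$, by the work of Morgan \cite{Mo} and Mooney and Yang \cite{MY1}. Chodosh and Li showed that the first step of the Cao--Shen--Zhu argument works for \emph{every} elliptic integrand and every $n\geq3$ \cite[Section 3.3]{CL}. They completed the second step in $\R^4$ for $\sqrt2$-pinched integrands \cite[Section 4]{CL}. Li and Xia \cite[Section 3]{LX} extended this to higher dimensions under a pinching condition that depends on $n$, and Pontuale \cite{Po} treated constant anisotropic mean curvature in low dimensions. To our knowledge, it was not known whether any pinching is needed. Our first main result is the following.

\begin{thm}\label{A}
For every $\Lambda>1$ there is an $n_0$ with the following property. For each $n\geq n_0$ there are an even, real-analytic, $\Lambda$-pinched integrand $F$ on $\R^{n+1}$ and a connected, properly embedded, two-sided, stable $F$-minimal hypersurface $\Sigma$ which has exactly two ends and satisfies $\operatorname{Vol}(\Sigma\cap B_R)\leq CR^n$ for all $R\geq1$.
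\end{thm}

If the integrand is allowed to be far from area, the dimension can be made explicit.

\begin{thm}\label{B}
For every $n\geq1000$ there are an even, real-analytic, elliptic integrand $F$ on $\R^{n+1}$ and a properly embedded, two-sided, stable $F$-minimal hypersurface $\Sigma$ which is diffeomorphic to $\R\times\Sp^2\times\Sp^{n-3}$ and satisfies $\operatorname{Vol}(\Sigma\cap B_R)\leq CR^n$ for all $R\geq1$.
\end{thm}

Let $\Lambda_n\in[1,\infty]$ be the supremum of those $\Lambda$ for which the one-end theorem holds for all $\Lambda$-pinched integrands on $\R^{n+1}$.

\begin{cor}\label{C}
{\upshape(a)} We have $\Lambda_n<\infty$ for $n\geq1000$, and $\Lambda_n\to1$ as $n\to\infty$.

{\upshape(b)} The hypersurfaces in Theorems \ref{A} and \ref{B} have index zero and carry a non-zero $L^2$ harmonic $1$-form.
\end{cor}

Thus the vanishing theorems of \cite{SY,Pa} also fail for elliptic integrands. We have not tried to optimize the number $1000$, and our arguments do not decide whether $\Lambda_n$ is finite in low dimensions.

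The examples are invariant under a product of two orthogonal groups. This reduction to curves in a quadrant goes back to \cite{BDG}, and it was used for anisotropic energies in \cite{MY1,MY2}. We look for two disjoint U-shaped solutions, one inside the other, and then minimize in the region between them. For Theorem \ref{B} we start from a polygonal energy of the kind studied by Taylor \cite{Ta}.

Section 2 sets up the reduction. Section 3 contains the estimates that keep the branches of our curves in order, and computes the width of a U-turn in high dimensions. The main results are proved in Section 4. The minimization argument, which is of a standard type, is given in the appendix.

\section{Notation and Conventions}
Write $\R^{n+1}=\R^{p+1}\times\R^{q+1}$, with $p,q\geq2$ and $m=p+q=n-1$. Put
\[
e(\theta)=(\cos\theta,\sin\theta),\qquad \nu(\theta)=(\sin\theta,-\cos\theta).
\]
Given a positive, even, $\pi$-periodic function $r$, define
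\[
\xi_1(\theta)=\int_0^\theta r(u)\cos u\,du,\qquad \xi_2(\theta)=-\int_\theta^{\pi/2}r(u)\sin u\,du .
\]
Then $\xi'=re$, and $\xi$ runs counterclockwise along the boundary of a convex set $W\subset\R^2$ which is symmetric in both axes. Its outer normal is $\nu$ and its radius of curvature is $r$. Every smooth, positively curved, closed convex curve with these symmetries arises in this way.

Suppose that $r$ is real-analytic, let $\psi$ be the support function of $W$, and set
\[
F(X,Y)=\psi(|X|,|Y|).
\]
Since $\psi$ is even in each variable, $F$ is an even real-analytic integrand. For $\omega_1\in\Sp^p$ and $\omega_2\in\Sp^q$ we have
\begin{equation}\label{DF}
DF(\nu_1(\theta)\omega_1,\nu_2(\theta)\omega_2)=(\xi_1(\theta)\omega_1,\xi_2(\theta)\omega_2).
\end{equation}
So the eigenvalues of $\Psi$ are $r(\theta)$, $\xi_1/\sin\theta$ and $-\xi_2/\cos\theta$. The last two are weighted averages of $r$. Hence $F$ is elliptic, and it is $\Lambda$-pinched if $1\leq r\leq\Lambda$.

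A curve $\gamma=(x,y)$ in the open quadrant $\{x,y>0\}$ generates the hypersurface
\[
\Sigma_\gamma=\{(x\omega_1,y\omega_2):(x,y)\in\gamma,\ \omega_1\in\Sp^p,\ \omega_2\in\Sp^q\}.
\]
Its energy is a constant multiple of the Finsler length
\[
\ell(\gamma)=\int x^py^q\,\psi(y',-x')\,dt .
\]
Taking the divergence of \eqref{DF}, we see that $\Sigma_\gamma$ is $F$-minimal if and only if, in terms of Euclidean arclength,
\begin{equation}\label{ode}
\gamma'=e(\theta),\qquad r(\theta)\theta'=\mu,\qquad\text{where }\ \mu=-\frac{p\,\xi_1(\theta)}x-\frac{q\,\xi_2(\theta)}y .
\end{equation}
We call these curves \emph{extremals}; they are the geodesics of $\ell$. Reversing the direction of an extremal gives an extremal, with $\theta$ replaced by $\theta+\pi$ and $\xi$ by $-\xi$.

Where $0<\theta<\pi/2$, an extremal is a graph $y(x)$. There we use $z=\xi_1(\theta)$ in place of $\theta$, and put $R(z)=-\xi_2(\theta)$ and $G(z)=\tan\theta$. Thus
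\[
R>0,\qquad G=-R'>0,\qquad G'=\frac1{r\cos^3\theta}>0 .
\]
Equation \eqref{ode} becomes
\begin{equation}\label{graph}
\frac{dy}{dx}=G(z),\qquad \frac{dz}{dx}=\frac{qR(z)}y-\frac{pz}x .
\end{equation}
We always write $s=y/x$, so that $x\,ds/dx=G-s$.

A \emph{U-curve} is an extremal with a point, its \emph{tip}, at which $\theta=-\pi/2$, and which has the following properties. The tip divides it into two graphs $y^+(x)$ and $y^-(x)$ over a half-line $[x_*,\infty)$, its \emph{branches}. They satisfy $y^+>y^-$ for $x>x_*$. For large $x$, their slopes are bounded and $y^\pm/x$ stays in a compact subset of $(0,\infty)$. When we apply \eqref{graph} to a branch, we orient it away from the tip. Two U-curves are \emph{nested} if one lies in the open region between the branches of the other.

\section{Preliminary Calculations}
Both theorems rest on the following lemma, which is proved in Appendix \ref{app}.

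\begin{lem}\label{barrier}
If there are two nested U-curves, then there is a properly embedded, two-sided, stable $F$-minimal hypersurface $\Sigma$, diffeomorphic to $\R\times\Sp^p\times\Sp^q$, with $\operatorname{Vol}(\Sigma\cap B_R)\leq CR^n$ for $R\geq1$.
\end{lem}

To compare two solutions $(y_1,z_1)$ and $(y_2,z_2)$ of \eqref{graph}, we use
\[
w=y_1-y_2,\qquad \rho=\frac{x(z_1-z_2)}{w}.
\]

\begin{lem}\label{ric}
Wherever $w\neq0$,
\[
x\frac{dw}{dx}=\varepsilon\rho w,\qquad x\frac{d\rho}{dx}=-\beta\rho-c-\varepsilon\rho^2 .
\]
Here $\beta\geq p-1$, $c=qR(z_2)x^2/(y_1y_2)$, and $\varepsilon$ is the mean value of $G'$ between $z_1$ and $z_2$.
\end{lem}

\begin{proof}
Let $\eta=x(z_1-z_2)$, and let $\bar G>0$ be the mean value of $G$ between $z_1$ and $z_2$. Subtracting the two copies of \eqref{graph} gives
\[
x\frac{dw}{dx}=\varepsilon\eta,\qquad x\frac{d\eta}{dx}=-\Big(p-1+\frac{q\bar Gx}{y_1}\Big)\eta-cw .
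\]
Now differentiate $\rho=\eta/w$.
\end{proof}

For the rest of this section we take $p=\lfloor m/2\rfloor$ and assume that $1\leq r\leq\Lambda_0$. Here $\Lambda_0\in(1,1.01]$ is an absolute constant, taken close to $1$. It is important that the constants below do not depend on derivatives of $r$. Set
\[
\kappa=\frac1m\Big(\frac{qR(z)}s-pz\Big),\qquad \cK=\Big\{\tfrac13\leq s\leq3,\ \ 0<\theta<\tfrac\pi2,\ \ |\kappa|\leq\delta\Big\}.
\]

\begin{lem}\label{tail}
There are absolute constants $\delta>0$, $C_0$ and $m_0$ such that the following hold for $m\geq m_0$.

{\upshape(a)} On $\cK$ we have $|G-1/s|\leq\frac1{10}$. A solution of \eqref{graph} which lies in $\cK$ at $x_1$ exists and stays in $\cK$ for all $x\geq x_1$, and
\[
|\kappa(x)|\leq\delta\,(x/x_1)^{-m/3}+C_0/m .
\]

{\upshape(b)} If two such solutions satisfy $w(x_1)>0$ and $|\rho(x_1)|\leq\delta m$, then $w>0$ for all $x\geq x_1$, and
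\[
\Big|\log\frac{w(x)}{w(x_1)}\Big|\leq C_0\log\frac{x}{x_1}+\frac{C_0|\rho(x_1)|}m .
\]
\end{lem}

\begin{proof}
If $r\equiv1$ and $p=q$, then $2\kappa=s^{-1}\cos\theta-\sin\theta$, which vanishes only when $\tan\theta=1/s$. By compactness, $|G-1/s|\leq\frac1{10}$ on $\cK$ once $\Lambda_0-1$, $\delta$ and $1/m$ are small. In particular, $\theta$ stays in a fixed compact subinterval of $(0,\pi/2)$, where $R$, $G$ and $G'$ are bounded by an absolute constant. Moreover, $G-s$ is positive at $s=\frac13$ and negative at $s=3$. Since
\[
x\frac{d\kappa}{dx}=-\Big(p+\frac{qG}s\Big)\kappa-\frac{qR\,(G-s)}{ms^2},
\]
we have $x\,d|\kappa|/dx\leq-\frac m3|\kappa|+C$. This proves (a).

In Lemma \ref{ric} we now have $\beta\geq m/3$, $c\leq Cm$ and $\varepsilon\leq C$. Decrease $\delta$ so that $2C\delta\leq\frac16$. As long as $|\rho|\leq2\delta m$, we get $x\,d|\rho|/dx\leq-\frac m6|\rho|+Cm$, and therefore
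\[
|\rho(x)|\leq|\rho(x_1)|\,(x/x_1)^{-m/6}+6C .
\]
For large $m$ the right side is less than $2\delta m$, so the estimate persists. Integrating $x\,d(\log w)/dx=\varepsilon\rho$ shows that $w$ never vanishes and gives (b).
\end{proof}

We next describe an extremal near its tip. For $P=(x,y)$ in the quadrant, let $\sigma(P)\in(0,\pi/2)$ be the angle at which $-\xi_2/\xi_1=y/x$. Define
\[
I(\sigma)=\int_0^\pi\frac{r(\sigma-u)\sin u}{\det(\xi(\sigma-u),\xi(\sigma))}\,du,\qquad V(\sigma)=\frac{2|\xi_2(\sigma)|}{\cos\sigma}\,I(\sigma).
\]
These definitions also make sense for measurable $r$. The denominator $D(u)$ in the integral satisfies $D(0)=D(\pi)=0$ and
\begin{equation}\label{D}
D'(u)=r(\sigma-u)k(u),\qquad k(u)=\det(\xi(\sigma),e(\sigma-u))=\cos u+O(\Lambda_0-1).
\end{equation}
Hence $D(u)$ is comparable to $\sin u$, and the integrand is bounded above and below by positive absolute constants.

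\begin{lem}\label{limit}
Fix a real-analytic $r$. Let $P_m\to P=(x,y)$ as $m\to\infty$, and let $\Gamma_m$ be the extremal with $\theta=-\pi/2$ at $P_m$. Then $m(\Gamma_m-P_m)$ converges smoothly, on bounded intervals of arclength, to a convex curve $U_P$ along which $\theta$ increases from $\sigma-\pi$ to $\sigma=\sigma(P)$. This curve lies strictly between two lines of slope $\tan\sigma$ and is asymptotic to them. The vertical distance between these lines is $xV(\sigma)$.
\end{lem}

\begin{proof}
After rescaling, \eqref{ode} converges to the system
\[
\gamma'=e(\theta),\qquad r(\theta)\theta'=-\frac{\xi_1(\theta)}{2x}-\frac{\xi_2(\theta)}{2y}=\frac{\det(\xi(\theta),\xi(\sigma))}{2x|\xi_2(\sigma)|},
\]
in which $x$ and $y$ are the coordinates of $P$. The right side is positive on $(\sigma-\pi,\sigma)$ and has simple zeros at the endpoints. So $\theta$ sweeps out this interval in infinite time. The function $\langle\gamma,\nu(\sigma)\rangle$ has derivative $\sin(\sigma-\theta)>0$, and its total increase is $2x|\xi_2(\sigma)|I(\sigma)$. Dividing by $\cos\sigma$ gives the vertical distance.
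\end{proof}

For the area functional, $U_P$ is the grim reaper and $V\equiv2\pi$. The main point is that an arbitrarily small jump in $r$ makes $V$ decrease with infinite slope.

\begin{lem}\label{drop}
Let $1<\Lambda\leq\Lambda_0$, $0<c_1<c_2$ and $C_1>0$. For every sufficiently small $\lambda>0$ there is an even, $\pi$-periodic trigonometric polynomial $r$ with $1\leq r\leq\Lambda$ such that
\[
V(\tfrac\pi6+d)<e^{-C_1\lambda}\,V(\tfrac\pi6)\qquad\text{for all } d\in[c_1\lambda,c_2\lambda].
\]
\end{lem}

\begin{proof}
First let $r$ be the $\pi$-periodic step function which equals $1$ on $(-\frac\pi6,\frac\pi6)$ and $\Lambda$ on $[\frac\pi6,\frac{5\pi}6]$. Let $\sigma=\frac\pi6+d$ with $d\geq0$ small. We split the integral $I(\sigma)$ at $u=\frac\pi6$ and $u=\frac{5\pi}6$. Note that $\xi(\sigma)$ is Lipschitz in $d$.

On the middle interval, $D$ is bounded below and Lipschitz in $d$, and $r(\sigma-\cdot)$ differs from $r(\frac\pi6-\cdot)$ by $O(d)$ in $L^1$. So this part of the integral differs from its value at $d=0$ by $O(d)$.

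On the last interval $r(\sigma-u)=\Lambda$. By \eqref{D} the integrand is $-\sin u\big/\int_u^\pi k$, which is a smooth function of $u$, $\sigma$ and $\xi(\sigma)$. This part also changes by $O(d)$.

On the first interval, $r(\sigma-u)$ equals $\Lambda$ for $u<d$ and $1$ for $u>d$. Put $K(u)=\int_0^uk$, which is comparable to $u$. The integrand is
\[
\frac{\sin u}{K(u)}\quad\text{for }u<d,\qquad\frac{\sin u}{K(u)+(\Lambda-1)K(d)}\quad\text{for }u>d .
\]
The integral of $\sin u/K(u)$ over $[0,\frac\pi6]$ changes by $O(d)$, as before. From it we must subtract
\[
\int_d^{\pi/6}\frac{(\Lambda-1)K(d)\sin u}{K(u)\big(K(u)+(\Lambda-1)K(d)\big)}\,du\ \geq\ c(\Lambda-1)\,d\log\frac{\pi}{6d}.
\]
The factor $|\xi_2(\sigma)|/\cos\sigma$ is positive and Lipschitz, so
\[
\log V(\tfrac\pi6+d)\leq\log V(\tfrac\pi6)-c'(\Lambda-1)\,d\log\frac1d+C'd ,
\]
with $c'>0$. This gives the required strict inequality for the step function when $\lambda$ is small.

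The Fej\'er means of the step function are even and $\pi$-periodic, take values in $[1,\Lambda]$, and converge to it in $L^1$. The corresponding curves $\xi$ converge uniformly, and the integrands of $I$ are uniformly bounded. So the corresponding functions $V$ converge uniformly near $\frac\pi6$, and a Fej\'er mean of high order has the required property.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Integrands Close to Area}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $\Lambda\leq\Lambda_0$. Take $p=\lfloor m/2\rfloor$. For $s=y/x\in[\frac32,2]$, the angle $\sigma$ is a decreasing bi-Lipschitz function of $s$, with absolute constants. So there are absolute constants $0<c_1<c_2$ such that a decrease of $s$ by an amount in $[\lambda/2,2\lambda]$ increases $\sigma$ by an amount in $[c_1\lambda,c_2\lambda]$. Fix $\lambda<\frac1{20}$ and $r$ from Lemma \ref{drop}, with $C_1=C_0+1$. The resulting integrand is $\Lambda$-pinched for every $m$.

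By Lemma \ref{barrier}, it suffices to find two nested U-curves for all large $m$. For this it is enough to show that every sequence $m\to\infty$ has a subsequence along which they exist.

\smallskip
\emph{The outer curve.} Let $P=(1,s_1)$ be the point with $\sigma(P)=\frac\pi6$. Since $\Lambda_0\leq1.01$, we have $1.7<s_1<1.8$. Let $\Gamma$ be the extremal with $\theta=-\pi/2$ at $P$.

For $L>0$ put $x_L=1+L/m$. By Lemma \ref{limit}, if $m$ is large, the two halves of $\Gamma$ begin as graphs over $[1,x_L]$ which meet only at $P$. Let $m\to\infty$ and then $L\to\infty$. Then $(s,\kappa)\to(s_1,0)$ on both graphs at $x_L$. For this pair of graphs,
\[
m\,w(x_L)\to V(\tfrac\pi6),\qquad \rho(x_L)/m\to0 .
\]
So Lemma \ref{tail} applies at $x_1=x_L$ if $L$, and then $m$, are large. It follows that $\Gamma$ is a U-curve.

By Lemma \ref{tail}(b), $m\,w(e^\lambda)$ is bounded. After passing to a subsequence, the points of the two branches over $x=e^\lambda$ converge to a common point $P'$, and $m\,w(e^\lambda)$ converges to a number $v$. Letting $L\to\infty$ in Lemma \ref{tail}(b) gives
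\[
v\geq e^{-C_0\lambda}\,V(\tfrac\pi6).
\]
By Lemma \ref{tail}(a), $-2\leq x\,ds/dx\leq-\frac12$ along both branches while $s\in[\frac32,2]$. Hence $\sigma(P')=\frac\pi6+d$ with $d\in[c_1\lambda,c_2\lambda]$. Our choice of $r$ now gives
\begin{equation}\label{fits}
e^\lambda\,V(\sigma(P'))<e^{-C_0\lambda}\,V(\tfrac\pi6)\leq v .
\end{equation}

\smallskip
\emph{The inner curve.} Dilate $\Gamma$ by the factor $m$ about the point of its lower branch over $x=e^\lambda$. Near this value of $x$ we have $\kappa=O(1/m)$ on both branches, by Lemma \ref{tail}(a). So the dilated branches converge in $C^1_{\rm loc}$ to two lines of slope $\tan\sigma(P')$, at vertical distance $v$ from each other. By \eqref{fits} and Lemma \ref{limit}, a translate $U$ of $U_{P'}$ lies between these lines, at positive distance from both.

Let $\Gamma'$ be the extremal with $\theta=-\pi/2$ at the point which corresponds, under the dilation, to the tip of $U$. These points converge to $P'$, so the dilated curves $\Gamma'$ converge to $U$.

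Fix a large $L$ and put $x_1=e^\lambda+L/m$. For large $m$, the two halves of $\Gamma'$ are graphs up to $x_1$, which meet only at the tip and lie strictly between the branches of $\Gamma$. At $x_1$, the three gaps between the four graphs are at least $c/m$, with $c>0$ independent of large $L$. The four slopes at $x_1$ tend to $\tan\sigma(P')$ as $m\to\infty$ and then $L\to\infty$. Thus, for large $L$ and $m$, all four graphs lie in $\cK$ at $x_1$, and each consecutive pair satisfies $|\rho(x_1)|\leq\delta m$. By Lemma \ref{tail}, they keep their order for all $x\geq x_1$. So $\Gamma$ and $\Gamma'$ are nested U-curves.
\end{proof}

\subsection{An Explicit Range of Dimensions}

\begin{proof}[Proof of Theorem \ref{B}]
Let $p=2$ and $q=n-3\geq997$. Put $h=75/(q+75)$, so that $qh=75(1-h)$. For even $k\geq 2$ define
\[
W_k=\big\{\xi\in\R^2:(\xi_1+\xi_2)^k+(\xi_1-\xi_2)^k+(\xi_2/h)^k\leq1\big\}.
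\]
The three linear forms are pairwise independent, so the defining polynomial has positive definite Hessian away from the origin. Hence $\partial W_k$ is real-analytic and positively curved, and it defines an integrand as in Section 2. As $k\to\infty$, $W_k$ converges to the hexagon
\[
W_\infty=\{|\xi_1|+|\xi_2|\leq1,\ |\xi_2|\leq h\}.
\]
We will find nested U-curves for $W_k$ when $k$ is large.

Where $\mu>0$, equation \eqref{ode} is equivalent to
\begin{equation}\label{cry}
d\gamma=\frac{d\xi}{\mu},\qquad \mu=-\frac{2\xi_1}x-\frac{q\xi_2}y,
\end{equation}
with $\xi$ moving counterclockwise. This equation makes sense for $W_\infty$ as well. We solve it along the arc of $\partial W_\infty$ with successive vertices
\[
a=\frac{(-q,1)}{q+1},\quad v_1=(-1,0),\quad v_2=(h-1,-h),\quad v_3=(1-h,-h),\quad b=\frac{(q,-74)}{q+74}.
\]
The solution is a polygon whose edges have directions $(-1,-1)$, $(1,-1)$, $(1,0)$ and $(1,1)$. Call its corners $T$, $A$, $B$; they correspond to $v_1$, $v_2$, $v_3$. We prescribe
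\[
A=(1+32\tau,\ 35+30\tau)
\]
for small $\tau$. A dot denotes $d/d\tau$ at $\tau=0$. All inequalities in the next three paragraphs are at $\tau=0$.

\smallskip
\emph{The edge from $A$ to $B$.} Here $\xi_2=-h$ and $y=y_A$. For $x\geq1$ we have $\mu\geq(1-h)(\frac{15}7-\frac2x)>0$. Equation \eqref{cry} gives $d(x^2\xi_1)/dx=qhx^2/y_A$, so
\[
x_A^2+x_B^2=\frac{25\,(x_B^3-x_A^3)}{y_A}.
\]
At $\tau=0$ this holds with $x_B=2$. Differentiating, we find $32\dot x_B=29\dot x_A+\dot y_A$. Therefore
\begin{equation}\label{lower}
\dot y_B-\dot x_B=\tfrac1{16}>0 .
\end{equation}

\smallskip
\emph{The edge from $T$ to $A$.} Here $\xi=(t-1,-t)$ with $0\leq t\leq h$, and $x+y=36+62\tau$. We have
\[
\frac{dx}{dt}=\frac1\mu,\qquad \mu=\frac{2(1-t)}x+\frac{qt}y>0 .
\]
Since $x\mu\geq2(1-h)$, we get $1\geq x\geq e^{-75/(2q)}>0.96$ on this edge. Hence $1<y/x<37$, and
\[
\int_0^h\frac{dt}{x\mu}\leq\int_0^h\frac{dt}{2(1-h)+qt/37}=\frac{37}q\log\frac{149}{74}<\frac1{32}.
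\]
The function $\dot x(t)$ satisfies $\dot x(h)=32$ and
\[
\frac{d\dot x}{dt}=\frac1{\mu^2}\Big(\frac{2(1-t)}x\cdot\frac{\dot x}x+\frac{qt}y\cdot\frac{62-\dot x}y\Big).
\]
As long as $31\leq\dot x\leq32$, the right side lies in $(0,32/(x\mu)]$. Integrating backwards from $t=h$, we obtain $\dot x_T>31$. Therefore
\begin{equation}\label{upper}
\dot y_T-\dot x_T=62-2\dot x_T<0 .
\end{equation}

\smallskip
\emph{The two outer edges.} These lie on the rays of slope $1$ from $T$ and from $B$. Orient them outward and put $z=|\xi_1|$. On both,
\[
x\frac{dz}{dx}=\frac{q(1-z)}s-2z .
\]
On the ray from $T$ we have $1<s<37$, so the right side is at most $-z$ while $z\geq q/(q+1)$. On the ray from $B$ we have $1<s\leq\frac{35}2$, so it is at least $2z$ while $z\leq q/(q+74)$. Thus $\mu>0$ on both edges, and $\xi$ reaches $a$ and $b$ at finite points, at which $1<s<37$.

\smallskip
It follows that the polygon exists for all small $\tau$, with $\mu>0$ along it and $1<s<37$ at its endpoints. Prolonging its outer edges gives the boundary of the convex set
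\[
\Omega^\tau=\{\,y_B-x_B\leq y-x\leq y_T-x_T,\ \ x+y\geq36+62\tau,\ \ y\geq35+30\tau\,\}.
\]
By \eqref{lower} and \eqref{upper}, all four sides move inward as $\tau$ increases from $0$. Fix a small $\tau_0>0$ for which $\Omega^{\tau_0}$ lies in the interior of $\Omega^0$.

\smallskip
\emph{Smoothing.} Parametrize $\partial W_k$ and $\partial W_\infty$ by the polar angle. The parametrizations converge uniformly. Their derivatives are uniformly bounded and converge away from the vertices, hence in $L^1$. For $\tau\in\{0,\tau_0\}$, solve \eqref{cry} for $W_k$ on the same interval of polar angles, with the same value $A$ at the polar angle of $v_2$. By Gronwall's inequality, the solutions exist for large $k$ and converge uniformly to the two polygons. Extend them to maximal extremals $\Gamma^\tau_k$.

Beyond their endpoints we use \eqref{graph}. Let
\[
J=\Big[\frac q{q+74.5},\ \frac q{q+0.5}\Big]\subset(1-h,1).
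\]
Near the corresponding part of $\partial W_\infty$, the form $\xi_1-\xi_2$ is strictly larger than the absolute values of the other two forms. So $R\to1-z$ in $C^2(J)$, and therefore $G\to1$ and $G'\to0$ uniformly on $J$.

Consider the rectangle $\{\frac12\leq s\leq37,\ z\in J\}$. The limiting system is
\[
x\frac{ds}{dx}=1-s,\qquad x\frac{dz}{dx}=\frac{q(1-z)}s-2z,
\]
and it points strictly inward on all four sides. So the rectangle is forward invariant for large $k$. All four endpoints lie in its interior for large $k$. Thus the four branches continue as graphs for all larger $x$, with slopes uniformly close to $1$.

Fix $x_1$ larger than the abscissae of the endpoints of both polygons. In $\{x\leq x_1\}$, the curves $\Gamma_k^\tau$ converge to $\partial\Omega^\tau$. Hence, for large $k$, $\Gamma_k^{\tau_0}$ lies strictly between the branches of $\Gamma_k^0$ in this region.

Each of the two curves is also embedded in this region. Indeed, $y$ is strictly monotone on the part where $\xi_1\leq0$, which contains the upper branch, and $x$ is strictly monotone on the lower branch. It remains to separate the upper branch from the part where $\xi_1\geq0$. In the limit, $y-x=y_T-x_T>y_A-x_A$ on the former, and $y-x<y_A-x_A$ on the latter.

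Finally, at $x_1$ the three gaps between the four branches converge to positive numbers. So there is a constant $K\geq8q$, independent of $k$, such that each consecutive pair has $|\rho(x_1)|\leq K$. In Lemma \ref{ric} we have $\beta\geq1$ and $0\leq c\leq4q$, and $0\leq\varepsilon\leq1/(4K)$ for large $k$. Hence $d\rho/dx<0$ when $\rho=K$, while
\[
x\frac{d\rho}{dx}\geq K-4q-\frac K4>0\qquad\text{when }\rho=-K .
\]
So $|\rho|\leq K$ for all $x\geq x_1$, and the equation $x\,dw/dx=\varepsilon\rho w$ shows that no gap closes. Thus $\Gamma_k^0$ and $\Gamma_k^{\tau_0}$ are nested U-curves, and Lemma \ref{barrier} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Part (a) is immediate from the two theorems. For (b) we use the following result of Chodosh and Li \cite[Section 3.3]{CL}. If $n\geq3$ and $F$ is elliptic, then a complete, two-sided, stable $F$-minimal hypersurface of $\R^{n+1}$ with at least two ends carries a non-constant bounded harmonic function $f$ with $\int|\nabla f|^2<\infty$. The form $df$ has the required properties.
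\end{proof}

\begin{rmk}
In Theorem \ref{A} the planar norm $\psi$ depends only on $\Lambda$, not on the dimension. The proof uses the term $d\log(1/d)$ in Lemma \ref{drop}, which comes from a jump in the second derivatives of $\psi$. After smoothing, the higher derivatives of $\psi$ are therefore large, and the theorem makes no claim about integrands that are close to area in a stronger norm.
\end{rmk}

\appendix
\section{Minimizing Between Two Nested Curves}\label{app}

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $\Gamma_1$ be the outer U-curve, $\Gamma_2$ the inner one, and $\mathcal D$ the closed region between them. The weight $x^py^q$ has a positive lower bound on $\mathcal D$. So $\mathcal D$, with the path metric defined by $\ell$, is a length space in which closed bounded sets are compact.

Shortest paths in $\mathcal D$ are extremals. To see this, recall that sufficiently close points are joined by a unique short geodesic of $\ell$, and that this geodesic is minimizing \cite{Wh}. If such a geodesic had its endpoints in $\mathcal D$ but left $\mathcal D$, it would meet a short arc of the geodesic $\partial\mathcal D$ twice. It would then run along that arc, which is a contradiction.

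For large $x_1$, the set $\mathcal D\cap\{x>x_1\}$ has two components, both unbounded. Choose a divergent sequence in each, and join corresponding points by shortest paths in $\mathcal D$. All these paths meet the compact set $\mathcal D\cap\{x\leq x_1\}$. A subsequence converges to an extremal $\gamma:\R\to\mathcal D$, every subarc of which is a shortest path in $\mathcal D$. In particular, $\gamma$ is injective and proper. So $\Sigma=\Sigma_\gamma$ is a properly embedded, two-sided, $F$-minimal hypersurface diffeomorphic to $\R\times\Sp^p\times\Sp^q$.

By uniqueness for \eqref{ode}, either $\gamma$ lies in the interior of $\mathcal D$, or it is one of $\Gamma_1$ and $\Gamma_2$. In both cases it minimizes $\ell$ among small compactly supported perturbations to one side. Hence $Q(f)\geq0$ for every non-negative $f\in C_c^\infty(\Sigma)$ which is invariant under $O(p+1)\times O(q+1)$. On the part of $\Sigma$ generated by a compact subarc of $\gamma$, the first Dirichlet eigenvalue of $Q$ is simple and has a positive eigenfunction. This eigenfunction is therefore invariant, and so the eigenvalue is non-negative. Thus $\Sigma$ is stable.

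For the volume bound, let $R\geq1$. Each point of $\mathcal D\cap\{x\leq R\}$ can be joined to $\Gamma_1$ by a vertical segment in $\mathcal D$. These segments, and the arc $\Gamma_1\cap\{x\leq R\}$, have Euclidean length at most $CR$, and $x^py^q\leq CR^{n-1}$ on them. So any two points of $\mathcal D\cap\{x\leq R\}$ are at distance at most $CR^n$ in $\mathcal D$. Apply this to the first and last points of $\gamma$ in $\{x\leq R\}$. The subarc between them has $\ell$-length at most $CR^n$, and it generates a set containing $\Sigma\cap B_R$. Since energy and volume are comparable, $\operatorname{Vol}(\Sigma\cap B_R)\leq CR^n$.
\end{proof}

\end{document}
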